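\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Bun}{Bun}
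\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Components of the global nilpotent cone]{Irreducible components of the global nilpotent cone for symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global nilpotent cone is the zero fibre of the Hitchin map. For vector bundles, Bozec described its irreducible components and determined which of them meet the semistable locus. We solve both problems for the symplectic and special orthogonal groups, in every rank and on every complex curve of genus at least two. The components are indexed by Jordan types decorated with degrees and topological invariants, and the semistable ones are cut out by explicit linear inequalities. The main step holds for all semisimple groups: at a very general point of any component, the orbit of the Higgs field is induced, in the sense of Lusztig and Spaltenstein, along the Harder--Narasimhan parabolic.
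\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective complex curve of genus $g\geq 2$, with canonical bundle $\omega$, and let $G$ be a connected semisimple group. The global nilpotent cone is the stack
$$\Nilp_G=\{(E,\phi)\mid E\in\Bun_G,\ \phi\in H^0(X,\ad E\otimes\omega)\text{ nilpotent}\}.$$
It is Lagrangian in $T^*\Bun_G$ by theorems of Laumon, Faltings and Ginzburg \cite{La,Fa,Gi}. Its irreducible components carry the characteristic cycles of the sheaves with nilpotent singular support that occur in the geometric Langlands programme. Two basic problems are to list these components and to decide which of them contain semistable Higgs bundles.

For vector bundles both problems were solved by Bozec \cite{Bo}. The components are indexed by Jordan types with degrees, and semistability can be tested on the subsheaves built from kernels and images of powers of $\phi$. The proof of the second statement rests on the work of Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite{BGGH} on chains of vector bundles.

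Much less is known for other groups. Beilinson and Drinfeld \cite[\S2.10.3]{BD} reduced the first problem to finding the connected components of certain auxiliary stacks, and made the answer explicit when $\phi$ is generically regular. Florentino, Gothen and Nozad \cite{FGN} showed that the nilpotent cone in the moduli space of topologically trivial Higgs bundles is reducible. Branco \cite{Br} identified components for the symplectic group on which $\phi$ has rank one. Seroux \cite{Se} has recently studied counts of semistable components for reductive groups, starting from the generically regular ones. (We have seen only part of that preprint, and we claim nothing new about generically regular components.)

In this paper we solve both problems for $\Sp_n$ and $\SO_n$; the answer is Theorem \ref{thm:main}. It has two features that are absent in type A. First, a Jordan type with degrees no longer determines a component. The rows of the Jordan type fall into segments, which depend on the degrees, and each finite segment carries the topological type of an orthogonal bundle. Second, kernels and images of powers of $\phi$ no longer detect instability. They have to be replaced by the parabolic subgroups from which the orbit of $\phi$ is induced. We prove that these finitely many subgroups suffice for \emph{every} semisimple group (Theorem \ref{thm:induced}), which extends Bozec's semistability theorem to all types. We do not give an explicit list of components for the other semisimple groups.

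The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:background} collects facts on induced orbits and on the Jacobson--Morozov strata of $\Nilp_G$.
\item Section \ref{sec:classification}, which is combinatorial, defines the indexing set and the inequalities, and states the main theorem.
\item Section \ref{sec:HN} studies the Harder--Narasimhan reduction at a very general point of a component, for arbitrary $G$, by joining it to the Jacobson--Morozov reduction through a path of filtrations.
\item Section \ref{sec:flags} finds the components for $\Sp_n$ and $\SO_n$ by a monodromy computation on flags of bundles with a bilinear form.
\item Section \ref{sec:proof} computes the degrees of the test subbundles and completes the proof of the main theorem.
\end{itemize}

\section{Background}\label{sec:background}

We write $K=\C(X)$ and fix a line bundle $\theta$ with $\theta^2=\omega$. A point of a stack is \emph{very general} if it lies outside a suitable countable union of nowhere dense closed substacks. A component of $\Nilp_G$ is \emph{semistable} if it contains a semistable Higgs bundle. Its general point is then semistable.

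\subsection{Induced orbits}

\begin{definition}
Let $e\in\fg$ be nilpotent, and let $P$ be a parabolic subgroup whose Lie algebra contains $e$ and has nilradical $\fu$. We call $P$ \emph{inducing} for $e$ if $e+\fu\subset\overline{G\cdot e}$.
\end{definition}

Let $M$ be the Levi quotient of $P$ and $e_M$ the image of $e$ in its Lie algebra $\mathfrak m$.

\begin{theorem}[{\cite{LS}, \cite[Theorem 7.1.1]{CM}}]\label{thm:LS}
A unique $G$-orbit meets $M\cdot e_M+\fu$ in a dense subset. The intersection is a single $P$-orbit, and the codimension of the $G$-orbit in $\fg$ equals that of $M\cdot e_M$ in $\mathfrak m$.
\end{theorem}

Thus $P$ is inducing if and only if $\dim Z_G(e)=\dim Z_M(e_M)$, and in that case $Z_G(e)^\circ\subset P$. The inducing subgroups for which $(P,M\cdot e_M)$ lies in a given conjugacy class form one $Z_G(e)$-orbit. Hence $e$ has finitely many inducing subgroups. Over $K$, these notions refer to $\overline K$.

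\subsection{Sections of prehomogeneous bundles}

Let $H$ be a linear algebraic group, $Y$ a representation with an open orbit $Y^\circ$, and $\cL$ a line bundle. Let $\Map(H,Y,\cL)$ be the stack of $H$-bundles $E$ with a section of $Y_E\otimes\cL$ that lies generically in $Y^\circ$.

\begin{lemma}\label{lem:general}
The stack $\Map(H,Y,\cL)$ is smooth of dimension $\chi(Y_E\otimes\cL)-\chi(\mathfrak h_E)$. Let $Y'$ and $D$ be closed $H$-stable cones in $Y$, with $Y'$ of codimension at least two and $D$ a reduced divisor. The sections that avoid $Y'$ and are transverse to $D$ form a dense open substack.
\end{lemma}

\begin{proof}
The deformation complex $C=[\mathfrak h_E\to Y_E\otimes\cL]$ has torsion cokernel. So $\bH^2(C)=0$, which gives the first statement. Likewise $\bH^2(C(-2x))=0$ for $x\in X$, so taking the $1$-jet at $x$ is a smooth morphism. The jets that are based in $Y'$, or are not transverse to $D$, have codimension at least two. The bad locus in $X\times\Map(H,Y,\cL)$ is therefore closed of codimension at least two, and its projection is closed and nowhere dense.
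\end{proof}

\subsection{Jacobson--Morozov strata}

Let $\bO$ be a nilpotent orbit and $(e,h,f)$ an $\mathfrak{sl}_2$-triple with $e\in\bO$. Let $\fg=\bigoplus\fg_j$ be the grading by $h$, and let $Q\supset L$ be the connected subgroups with Lie algebras $\fg_{\geq0}\supset\fg_0$. Recall that $Z_G(e)\subset Q$, that $G\cdot\fg_{\geq2}=\overline{\bO}$, and that $\bO\cap\fg_{\geq2}=Q\cdot e=L\cdot e+\fg_{>2}$ is open in $\fg_{\geq2}$. Put
$$\cN_\bO=\Map(Q,\fg_{\geq2},\omega),\qquad \cM_\bO=\Map(L,\fg_2,\omega).$$
The following is in essence the reduction made in \cite[\S2.10.3]{BD}.

\begin{proposition}\label{prop:BD}
Taking the closure of the image gives a bijection from the connected components of $\bigsqcup_\bO\cN_\bO$ on which $\deg(\fg_{1,E}\otimes\theta)=0$ to the irreducible components of $\Nilp_G$. The projection $\cN_\bO\to\cM_\bO$ is surjective and induces a bijection on connected components.
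\end{proposition}

\begin{proof}
A Higgs field that lies generically in $\bO$ determines a reduction to $Q$ over $K$, and hence over $X$. So $\bigsqcup\cN_\bO\to\Nilp_G$ is an equivalence on groupoids of $\C$-points. By Lemma \ref{lem:general} and Serre duality, $\cN_\bO$ is smooth of dimension
$$-\chi((\fg/\fg_{\geq-1})_E)-\chi(\fg_{\geq0,E})=(g-1)\dim G-\deg(\fg_{1,E}\otimes\theta).$$
It has countably many components, and $\Nilp_G$ has pure dimension $(g-1)\dim G$ by \cite{Gi}. This proves the first statement. The inclusion $L\subset Q$ gives a section of the projection. The cocharacter $h$, combined with a rescaling of $\phi$, gives a family over $\mathbb A^1$ that joins any point to its image under this retraction.
\end{proof}

\section{The Classification}\label{sec:classification}

In this section $G$ is $\Sp_n$ with $n$ even, or $\SO_n$ with $n\geq3$. An integer $k\geq0$ is called \emph{orthogonal} if it is even for $\Sp_n$, or odd for $\SO_n$. A \emph{Jordan type} is a partition $\la$ of $n$ whose positive non-orthogonal parts have even multiplicity. We pad partitions with infinitely many zeros and refer to the indices $i\geq1$ as rows.

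\subsection{Decorated Jordan types}

\begin{definition}
A \emph{system of degrees} for $\la$ assigns to each row $i$ a weakly decreasing sequence $a^{(i)}=(a^{(i)}_1,a^{(i)}_2,\ldots)$ of $\lfloor(\la_i-\la_{i+1})/2\rfloor$ non-negative integers.

Rows $i$ and $i+1$ are \emph{linked} if $\la_i$ and $\la_{i+1}$ are orthogonal and all entries of $a^{(i)}$ are positive. The last condition is vacuous when $\la_i=\la_{i+1}$. Linking divides the rows of orthogonal length into intervals, called \emph{segments}. For $\Sp_n$ one segment is infinite; all other segments are finite.
\end{definition}

\begin{definition}\label{def:decorated}
A \emph{decorated Jordan type} consists of a Jordan type, a system of degrees, and a pair $(\beta,m)$ for each finite segment. Here $\beta\in\Pic(X)[2]$, and
\begin{enumerate}
\item $m=0$ if the segment has one row;
\item $m\in\Z/2$ if it has at least three rows, or if it has two rows and $\beta\neq\cO$;
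\item $m$ is a non-negative integer exceeding no entry of $a^{(i)}$ if the segment is $\{i,i+1\}$ and $\beta=\cO$. Such a segment is called \emph{split}.
\end{enumerate}
For $\SO_n$ we require the product of the $\beta$'s to be trivial. A decorated Jordan type for $\SO_n$ is \emph{doubled} if every segment is split and has $m>0$. This includes the case where there are no segments.
\end{definition}

\subsection{The inequalities}

Fix a decorated Jordan type. Call a row $i$ \emph{hyperbolic} in either of two cases. If $\{i,i+1\}$ is a split segment, let $m_i$ be its integer $m$. If $\{i\}$ and $\{i+1\}$ are segments with the same $\beta$, let $m_i=0$.

\begin{definition}\label{def:admissible}
For a non-zero partition $\mu$ put
$$u_i=\mu_i-\mu_{i+1},\quad S=\{i\mid 2u_i>\la_i-\la_{i+1}\},\quad s_i=|S\cap\{i-1,i+1\}|.$$
We call $\mu$ \emph{admissible} if every $i\in S$ is hyperbolic and
\begin{equation}\label{eq:admissible}
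\begin{aligned}
&2u_i=\la_i-\la_{i+1}+2\ \text{ and }\ s_i=0&&\text{for }i\in S,\\
&2u_i+s_i\leq\la_i-\la_{i+1}&&\text{for }i\notin S.
\end{aligned}
\end{equation}
For $i\in S$ the sequence $a^{(i)}$ has $u_i-1$ entries, and we set $a^{(i)}_{u_i}=m_i$.
\end{definition}

\begin{example}
Take $G=\Sp_{14}$ and $\la=(8,4,2)$, with $a^{(1)}=(5,0)$, $a^{(2)}=(3)$ and $a^{(3)}=(0)$. The finite segments are $\{1\}$ and $\{2,3\}$. Suppose that the second is split, so that $0\leq m_2\leq3$. Then $\mu=(3,2)$ is admissible with $S=\{2\}$, and inequality \eqref{eq:main} below reads $5+3+m_2\leq19(g-1)$.
\end{example}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G=\Sp_n$ or $\SO_n$.
\begin{enumerate}
\item The irreducible components of $\Nilp_G$ are indexed by the decorated Jordan types, except that each doubled type corresponds to two components. The partition $\la$ is the generic Jordan type of the Higgs field.
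\item A component is semistable if and only if every admissible $\mu$ satisfies
\begin{equation}\label{eq:main}
\sum_i\sum_{p=1}^{u_i}a^{(i)}_p\ \leq\ (g-1)\sum_i\mu_i(\la_i-\mu_i).
\end{equation}
\end{enumerate}
\end{theorem}

We construct the indexing and prove (1) in Section \ref{sec:flags}. Part (2) is proved in Section \ref{sec:proof}. The case of $\Sp_4$ is tabulated in the appendix.

\section{Generic Harder--Narasimhan Reductions}\label{sec:HN}

In this section $G$ is any connected semisimple group. A $G$-bundle $E$ is trivial over $K$, so the automorphism group $G_K$ of its generic fibre is split. Parabolic subgroups of $G_K$ correspond to parabolic reductions of $E$. The \emph{degree} of such a subgroup is the degree of the subbundle of $\ad E$ given by its nilradical. Using a rational one-form, we regard $\phi$ as an element of $\fg_K$.

\begin{theorem}\label{thm:induced}
Let $(E,\phi)$ be a very general point of an irreducible component $Z$ of $\Nilp_G$. Then the Harder--Narasimhan parabolic subgroup of $(E,\phi)$ is inducing for $\phi$.
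\end{theorem}

\begin{corollary}\label{cor:test}
The component $Z$ is semistable if and only if none of the finitely many maximal parabolic subgroups of $G_K$ that are inducing for $\phi$ has positive degree. In particular, $Z$ is semistable if the orbit of $\phi$ is rigid.
\end{corollary}

We treat canonical filtrations as solutions of a concave maximisation problem, following Kempf \cite{Ke}, Behrend \cite{Be} and Cornut \cite{Co}. Filtrations that are shifted by $\phi$ and have semistable associated graded go back to Simpson \cite{Si}. Varying the size of the shift is an analogue of varying the stability parameter for chains, as in \cite{BGGH}.

\subsection{Preliminaries}

Let $T\subset G_K$ be a split maximal torus. An element $\zeta\in X_*(T)\otimes\R$ gives a grading $\fg_K=\bigoplus_{c\in\R}\fg_c(\zeta)$. By a \emph{filtration} we mean a family of subspaces $\fg_{\geq c}(\zeta)$ obtained in this way. Its stabiliser is a parabolic subgroup $P(\zeta)$, and it can be represented on any split maximal torus of $P(\zeta)$.

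Any two filtrations can be represented on one torus. The product $\langle\zeta,\eta\rangle=\sum_\alpha\alpha(\zeta)\alpha(\eta)$, summed over the roots, does not depend on that torus. Neither does the sum, since
$$\fg_{\geq c}(\zeta+\eta)=\sum_{a+b\geq c}\fg_{\geq a}(\zeta)\cap\fg_{\geq b}(\eta).$$
A filtration extends to a filtration of $\ad E$ by subbundles $(\ad E)_{\geq c}$, with graded pieces $\gr_c$. Put
$$\deg\zeta=\sum_c c\deg\gr_c=\int_\R\deg(\ad E)_{\geq c}\,dc.$$

\begin{lemma}\label{lem:degree}
We have $\deg(\zeta+\eta)\geq\deg\zeta+\deg\eta$. On the dominant cone of a Borel subgroup of $G_K$ the function $\deg$ is linear. Its values on the fundamental coweights are integers, bounded above independently of the Borel subgroup. In particular $\deg\zeta\leq C|\zeta|$ for a constant $C$.
\end{lemma}

\begin{proof}
Let $A_a$ and $B_b$ be the two filtrations of $\ad E$, and put
$$\gr_{a,b}=(A_a\cap B_b)/(A_{>a}\cap B_b+A_a\cap B_{>b}).$$
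Then $\deg\zeta+\deg\eta=\sum(a+b)\deg\gr_{a,b}$. The filtration by the subsheaves $\sum_{a+b\geq c}A_a\cap B_b$ has graded pieces $\bigoplus_{a+b=c}\gr_{a,b}$. Saturating these subsheaves gives $\zeta+\eta$ and can only increase their degrees.

On a dominant cone, $\deg\zeta=\sum_\alpha\alpha(\zeta)\deg\cL_\alpha$, where the $\cL_\alpha$ are the root line bundles of the Borel reduction. The bound follows from the integral formula, because the degrees of subbundles of $\ad E$ are bounded above.
\end{proof}

\subsection{A path of filtrations}

Fix a nilpotent Higgs bundle $(E,\phi)$. For $s\geq0$, call $\zeta$ \emph{$s$-compatible} if $\phi\in\fg_{\geq s}(\zeta)$. Let $\xi$ be the Jacobson--Morozov filtration of $\phi$, normalised as $h/2$, so that $s\xi$ is $s$-compatible. Put
$$\Phi(\zeta)=\deg\zeta-\tfrac12|\zeta|^2.$$

\begin{proposition}\label{prop:path}
For each $s\geq0$ a unique $s$-compatible filtration $\zeta_s$ maximises $\Phi$. Moreover $|\zeta_{s'}-\zeta_s|\to0$ as $s'\to s$, and $|\zeta_s/s-\xi|\to0$ as $s\to\infty$.
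\end{proposition}

\begin{proof}
Take a maximising sequence. Write each term as $\sum x_i\varpi_i$ with $x_i\geq0$, using the fundamental coweights of a suitable Borel subgroup and torus. By Lemma \ref{lem:degree} the $x_i$ are bounded. Pass to a subsequence in which they converge, the set of weights occurring in $\phi$ is constant, and each $\deg\varpi_i$ is constant or tends to $-\infty$. In the latter case $x_i\to0$. The limits of the $x_i$, used with any Borel subgroup of the subsequence, give an $s$-compatible filtration attaining the supremum $\Theta(s)$.

If $\zeta$ is $s$-compatible and $\zeta'$ is $s'$-compatible, their midpoint is $\frac{s+s'}2$-compatible. For maximisers, Lemma \ref{lem:degree} therefore gives
$$\tfrac18|\zeta_s-\zeta_{s'}|^2\leq\Theta\bigl(\tfrac{s+s'}2\bigr)-\tfrac12\bigl(\Theta(s)+\Theta(s')\bigr).$$
Taking $s=s'$ proves uniqueness. The function $\Theta$ is non-increasing and midpoint concave, hence continuous on $[0,\infty)$. This proves the continuity of $\zeta_s$.

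Now let $\zeta$ be $1$-compatible. Represent $\zeta$ and $\xi$ on one torus and put $\eta=\zeta-\xi$. The component $e$ of $\phi$ in $\fg_1(\xi)$ belongs to an $\mathfrak{sl}_2$-triple with $h=2\xi$, and $e\in\fg_{\geq0}(\eta)$. So each $\fg_{\geq c}(\eta)$ is stable under $h$ and $e$. Since $(\ad e)^j$ is injective on the weight space $-j$, the trace of $h$ on $\fg_{\geq c}(\eta)$ is non-negative. Integrating over $c$ gives $\langle\xi,\eta\rangle\geq0$, that is, $|\zeta-\xi|^2\leq|\zeta|^2-|\xi|^2$. For $\zeta=\zeta_s/s$, the inequality $\Phi(\zeta_s)\geq\Phi(s\xi)$ gives
$$|\zeta|^2-|\xi|^2\leq\tfrac2s\,(C|\zeta|-\deg\xi).$$
Hence $|\zeta|$ stays bounded as $s\to\infty$, and the right side tends to zero.
\end{proof}

The filtration $\zeta_0$ is the Harder--Narasimhan filtration of $(E,\phi)$ (see \cite{DP} for the latter). It vanishes exactly when $(E,\phi)$ is semistable. Maximality along the ray through $\zeta_0$ gives $\deg\zeta_0=|\zeta_0|^2$.

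\subsection{The graded Higgs bundle}

Fix $s>0$ and write $\zeta=\zeta_s$. Let $E_0$ be the $G$-bundle induced from the Levi quotient of the reduction to $P(\zeta)$, so that $\ad E_0=\bigoplus\gr_c$. Let $\psi\in H^0(\gr_s\otimes\omega)$ be the class of $\phi$. A choice of torus for $\zeta$ identifies the generic fibres of $E$ and $E_0$. We write $\deg_0$ for degrees of filtrations computed in $E_0$. The next proof uses the method of Ramanan and Ramanathan \cite{RR}.

\begin{lemma}\label{lem:slope}
If $\cK\subset\gr_c$ is a subsheaf of rank $r$ annihilated by $\ad\psi$, then $\deg\cK\leq rc$.
\end{lemma}

\begin{proof}
Let $y\in\bigwedge^r\fg_K$ span the generic fibre of $\det\cK$. For a filtration $\eta$ over $\overline K$, let $w(\eta)$ be the least weight of $\eta$ occurring in $y$. By Kempf's theorem \cite{Ke}, the function $w(\eta)-\frac12|\eta|^2$ has a unique maximiser, which we now denote by $\eta$, and its weights are rational. By uniqueness, $\eta$ is defined over $K$ and $P(\eta)$ contains the stabiliser of the line through $y$.

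This stabiliser contains $\exp(t\psi)$. It also contains the smallest torus $T_0$ with $\zeta\in X_*(T_0)\otimes\R$, because the weight spaces of $T_0$ are the $\fg_c(\zeta)$. So $\psi\in\fg_{\geq0}(\eta)$, and we may represent $\eta$ on a torus containing $T_0$. For all real $\ep$ we have $w(\eta+\ep\zeta)=w(\eta)+\ep rc$. Maximality of $\eta$ then gives $\langle\zeta,\eta\rangle=rc$.

For small $\ep>0$, the filtration $\zeta+\ep\eta$ of $E$ is $s$-compatible. It refines $\zeta$ by $\eta$, so its degree is $\deg\zeta+\ep\deg_0\eta$. Maximality of $\zeta$ gives $\deg_0\eta\leq\langle\zeta,\eta\rangle=rc$.

It remains to show that $\deg\cK\leq\deg_0\eta$. Let $M$ be the Levi subgroup of $\eta$, and let $\bar y$ be the component of $y$ of weight $w(\eta)$. For a cocharacter $\eta'$ of $M$, compare $\eta$ with $\eta+\ep\eta'$. This shows that the least weight of $\eta'$ in $\bar y$ is at most $\langle\eta,\eta'\rangle$. By the Hilbert--Mumford criterion, $\bar y$ is semistable for the action of $M$ twisted by the rational character $-\langle\eta,\cdot\rangle$. So some homogeneous polynomial of degree $d>0$, transforming under $M$ by $d\langle\eta,\cdot\rangle$, is non-zero at $\bar y$. We may take it to have complex coefficients in the standard model of this representation. It then defines a non-zero map from $(\det\cK)^{d}$ to a line bundle of degree $d\deg_0\eta$.
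\end{proof}

\begin{proposition}\label{prop:open}
Let $(E,\phi)$ be a very general point of $Z$. For every $s>0$, the orbit of $\psi$ under the Levi subgroup of $\zeta_s$ is open in $\fg_s(\zeta_s)$.
\end{proposition}

\begin{proof}
Up to conjugacy there are finitely many triples $(P,\fa,\fa')$ of the form $(P(\zeta),\fg_{\geq s}(\zeta),\fg_{>s}(\zeta))$ with $s>0$. For each of them $P$ has finitely many orbits on $\fa/\fa'$, by \cite{Vi}. Fix a triple and a degree. Let $\cW$ be the stack of $P$-bundles of that degree with a section of $\fa_E\otimes\omega$. It has a representable morphism of finite type $\pi:\cW\to\Nilp_G$.

On an irreducible component $\cW'$ of $\cW$, the generic orbit of the section in $\fa/\fa'$ is constant on a dense open substack $\cW''$. The constructible set $\pi(\cW')\setminus\pi(\cW'')$ does not contain the generic point of $Z$. Indeed, if $\pi(\cW')$ contains that point, then its closure is $Z$, and $\pi(\cW'')$ is dense in it. There are countably many such sets, and we take $(E,\phi)$ outside all of them.

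The filtration $\zeta_s$ gives a point $y$ of some $\cW'$ above $(E,\phi)$. By our choice, some point of $\cW''$ also lies above $(E,\phi)$. That point defines an $s$-compatible filtration with the same norm and degree as $\zeta_s$, so it equals $y$ by uniqueness. Hence $y\in\cW''$.

The deformation complex $C$ of $y$ is filtered, with graded pieces
$$C_c=[\,\gr_c\xrightarrow{\ \ad\psi\ }\gr_{c+s}\otimes\omega\,],\qquad c\geq0.$$
Let $\cK_c$ be the kernel of $\ad\psi$ on $\gr_{-c-s}$. The cokernel of $C_c$ modulo torsion is $\cK_c^*\otimes\omega$. By Lemma \ref{lem:slope}, every non-zero subsheaf of $\cK_c$ has negative degree, so $\bH^2(C_c)=H^0(\cK_c)^*=0$. It follows that $\cW$ is smooth at $y$, and that both maps
$$\bH^1(C)\longrightarrow\bH^1(C_0)\longrightarrow H^0(\cK_0^*\otimes\omega)$$
are surjective. At the generic point of $X$, their composite records the variation of $\psi$ normal to its orbit. Near $y$ the stack $\cW$ is reduced and this orbit is constant, so the composite is zero. Thus $H^0(\cK_0^*\otimes\omega)=0$. But
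$$\chi(\cK_0^*\otimes\omega)=-\deg\cK_0+(g-1)\rk\cK_0$$
is positive unless $\cK_0=0$. Therefore $\ad\psi:\fg_0(\zeta_s)\to\fg_s(\zeta_s)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced} and Corollary \ref{cor:test}]
For $s>0$ let $Y_s$ be the closure of $G\cdot\fg_{\geq s}(\zeta_s)$ over $\overline K$. By Proposition \ref{prop:open}, it is also the closure of $G\cdot(\phi+\fg_{>s}(\zeta_s))$. If $s'$ is close to $s$, then comparing roots on a common torus and using Proposition \ref{prop:path} gives
$$\phi+\fg_{>s}(\zeta_s)\ \subset\ \fg_{\geq s'}(\zeta_{s'})\ \subset\ \fg_{\geq s}(\zeta_s).$$
So $Y_s$ is locally constant in $s$, and hence constant. For large $s$ the same comparison gives $\phi\in\fg_{\geq s}(\zeta_s)\subset\fg_{\geq1}(\xi)$, so $Y_s=\overline{G\cdot\phi}$. For small $s$ it gives $\phi+\fg_{>0}(\zeta_0)\subset\fg_{\geq s}(\zeta_s)\subset Y_s$. Hence $P(\zeta_0)$ is inducing.

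If $\zeta_0\neq0$, then $\deg\zeta_0>0$, so some fundamental coweight occurring in $\zeta_0$ has positive degree. The corresponding maximal parabolic subgroup has positive degree. It is inducing because its nilradical lies in $\fg_{>0}(\zeta_0)$. Conversely, any inducing maximal parabolic subgroup of positive degree destabilises $(E,\phi)$.
\end{proof}

\section{Flags in Bundles with a Bilinear Form}\label{sec:flags}

From now on $G=\Sp_n$ or $\SO_n$, and $E$ denotes the associated vector bundle of rank $n$. In this section we prove Theorem \ref{thm:main}(1).

\subsection{Chains}\label{sec:chains}

Fix a Jordan type $\la$, and let $r_k$ be the multiplicity of the part $k$. For $j\geq0$ put $F_j=E_{-j}\otimes\theta^{-j}$, where the $E_j$ are the graded pieces of the Jacobson--Morozov filtration of $E$. The Higgs field gives maps $F_{j+2}\to F_j$ and $\cO$-valued forms
$$q_j(y,y')=(-1)^{\lfloor j/2\rfloor}\langle y,\phi^jy'\rangle$$
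on $F_j$, and $q_j$ pulls back to $q_{j+2}$. The form $q_j$ is symmetric if $j+1$ is orthogonal, and alternating otherwise. We have $\rk F_{j-1}-\rk F_{j+1}=r_j$.

Let $\cM_\la$ be the union of the $\cM_\bO$ for the one or two orbits of type $\la$. A point of $\cM_\la$ amounts to two chains $\cdots\to F_2\to F_0$ and $\cdots\to F_3\to F_1$, with forms $q_0$ and $q_1$, such that $q_0$ is non-degenerate everywhere and all $q_j$ are generically non-degenerate. For $\SO_n$ we must add an isometry $\det F_0\cong\cO$. When $F_0=0$ this is a sign, which selects the orbit.

Put $d_j=-\deg F_j$. The divisor of $\det q_j$ has degree $2d_j$, so $d_j\geq0$ and $d_0=0$. If $j+1$ is not a part, then $F_{j+2}$ and $F_j$ have equal rank, so $d_j\leq d_{j+2}$. Finally
$$\deg(\fg_{1,E}\otimes\theta)=\sum_{j\geq0}\deg\Hom(F_{j+1},F_j)=\sum_{j\geq1}r_jd_j.$$
The condition in Proposition \ref{prop:BD} therefore says that $d_j=0$ whenever $j$ is a part. Together, these constraints say exactly that
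\begin{equation}\label{eq:degrees}
a^{(i)}_p=d_{\la_i+1-2p},\qquad 1\leq p\leq\lfloor(\la_i-\la_{i+1})/2\rfloor,
\end{equation}
is a system of degrees and that all other $d_j$ vanish. We fix such degrees.

Divide each chain into \emph{blocks} of terms of equal positive rank, and let $A_1,\ldots,A_t$ be the terms of least index in the successive blocks. The locus in $\fg_2$ where some composite $A_{b+1}\to A_b$ is not injective has codimension at least two. Indeed, this holds where the square maps are invertible, and the locus contains none of the irreducible divisors on which a square map is singular. By Lemma \ref{lem:general}, the $A_b$ form a flag of subbundles on a dense open substack of $\cM_\la$.

The other terms of the $b$th block are then given by successive subsheaves of $A_b/A_{b+1}$ of prescribed finite colength. These form a tower of smooth, connected, non-empty Quot schemes. So it is enough to find the connected components of the stacks of flags.

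\subsection{Connected components}

Let $\cF$ be the stack of flags of subbundles $A_1\supsetneq\cdots\supsetneq A_t\supsetneq A_{t+1}=0$, of fixed ranks and fixed non-positive degrees, with a form on $A_1$ that is generically non-degenerate on each $A_b$. In the symmetric case with $\deg A_1=0$, fix a line bundle $\beta$ with $\beta^2\cong\cO$. Let $\cF_\beta$ be the stack of such flags together with an isometry $\det A_1\cong\beta$.

\begin{proposition}\label{prop:flags}
For alternating forms and even ranks, $\cF$ is connected and non-empty. For symmetric forms, suppose that $\deg A_b<0$ for $2\leq b\leq t$.
\begin{enumerate}
\item If $\deg A_1<0$, then $\cF$ is connected and non-empty.
\item If $\deg A_1=0$ and $\rk A_1=1$, then $\cF_\beta$ is a point.
\item If $\deg A_1=0$, and either $\rk A_1\geq3$, or $\rk A_1=2$ and $\beta\neq\cO$, then $\cF_\beta$ has two components. They are distinguished by the parity of $h^0(A_1\otimes\theta)$.
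\item If $\deg A_1=0$, $\rk A_1=2$ and $\beta=\cO$, then $A_1=N\oplus N^{-1}$, with the isotropic summands ordered by the orientation. The components of $\cF_\beta$ are indexed by $\deg N$. This is any integer if $t=1$, and any integer with $|\deg N|\leq-\deg A_2$ if $t=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The parity in (3) is constant in families, by Mumford \cite{Mu}. Any two flags can be refined, using general line subbundles of very negative degree in the quotients, to maximal flags whose new terms have the same negative degrees. Here maximal means that the steps have rank one in the symmetric case and rank two in the alternating case. Conversely, we can forget terms of a maximal flag. So it suffices to treat maximal flags.

Let $\Delta_b$ be the divisor of the determinant of the form on $A_b$, or of its Pfaffian in the alternating case, and put $\Delta_{t+1}=0$. The leading principal minors, or Pfaffians, are distinct irreducible polynomials. By Lemma \ref{lem:general}, $\cF$ is smooth and we may assume that the $\Delta_b$ are reduced and disjoint. Their configuration space is connected.

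Put $W_b=A_b\cap A_{b+1}^\perp$. Its form degenerates along $\Delta_b+\Delta_{b+1}$. The bundle $A_1$ agrees with $\bigoplus W_b$ except at the points $x\in\Delta_b$ with $b\geq2$. There it is obtained by enlarging $W_{b-1}\oplus W_b$ to a unimodular lattice in which both summands are saturated. Conversely, any such $W_b$ and enlargements give a flag. Let $z$ be a coordinate at $x$.

\emph{Alternating forms.} Each $W_b$ is an arbitrary bundle of rank two with an isomorphism $\det W_b\cong\cO(-\Delta_b-\Delta_{b+1})$. An enlargement is the graph of an anti-isometry between the symplectic planes $z^{-1}W_{b-1}/W_{b-1}$ and $z^{-1}W_b/W_b$, and these form an $\mathrm{SL}_2$-torsor. All these choices form smooth families with connected non-empty fibres. This proves the first statement.

\emph{Symmetric forms.} The line bundle $\det A_b$ is an arbitrary square root of $\cO(-\Delta_b)$, and these square roots determine the $W_b$. Choose local generators $y,y'$ of $W_{b-1},W_b$ of norm $z$. There are two enlargements at $x$, generated by $(y\pm\sqrt{-1}\,y')/z$. We call the choice the \emph{sign} at $x$.

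Changing one sign changes the parity when $A_1$ is unimodular. To see this, let $A^+$ and $A^-$ be the sum and intersection of the two versions of $A_1$. They are dual to each other, so $H^0(A^+\otimes\theta)/H^0(A^-\otimes\theta)$ is a line by Riemann--Roch. By the residue theorem it is isotropic in the plane $A^+/A^-$. It therefore lies in exactly one of the two versions.

We now use two kinds of loops in the configuration space. Carrying a point of $\Delta_b$ around a loop in $X$ multiplies $\det A_b$ by the Poincar\'e dual element of $\Pic(X)[2]$, and fixes the other determinants. So monodromy is transitive on the square roots with $\Delta_b\neq0$.

Next, bring $x\in\Delta_b$ and $x'\in\Delta_{b+1}$ into a small disc containing no other point of the configuration. On the disc, $W_{b-1},W_b,W_{b+1}$ have generators of norms $z-x$, $(z-x)(z-x')$ and $z-x'$, where the first is omitted if $b=1$. The signs at $x$ and $x'$ are choices of $\sqrt{x-x'}$ and $\sqrt{x'-x}$. So carrying $x$ once around $x'$ changes these two signs and nothing else. If $b=1$, only $x'$ has a sign.

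In case (1) these loops produce every change of signs, so $\cF$ is connected. In case (3) with $t\geq3$ they produce every change of an even number of signs. There are then at most two components, and both parities occur. Case (2) is clear.

Finally let $t=2$ and $\deg A_1=0$. The isotropic lines of $A_1$ are labelled by the \'etale double cover $\widetilde X\to X$ defined by $\beta$. The sign at $x\in\Delta_2$ records which of them is the fibre of $A_2$. So our data are a lift of $\Delta_2$ to $\widetilde X$ and a square root of $\cO(-\Delta_2)$. If $\beta\neq\cO$, the space of lifted divisors is connected, and $H_1(\widetilde X)$ has image of index two in $H_1(X,\Z/2)$. There are thus two components, and both parities occur. If $\beta=\cO$, the two sheets contain $-\deg A_2\pm\deg N$ points. Once these numbers are fixed, the space of lifted divisors is connected and monodromy is transitive on the square roots.
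\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The alternating chain contributes a connected stack. In the symmetric chain, the blocks correspond to the distinct positive orthogonal parts $k_1<\cdots<k_t$. We have $A_b=F_{k_{b-1}+1}$, where $k_0=0$ for $\Sp_n$ and $k_0=-1$ for $\SO_n$. By \eqref{eq:degrees}, $\deg A_b<0$ exactly when the last row of length $k_b$ is linked to the following row.

If $\deg A_b=0$, then $A_b$ is non-degenerate and splits off orthogonally from the larger terms. So the stack of flags is a product over the segments. The infinite segment contributes a connected factor. A finite segment contributes a flag in an orthogonal bundle whose rank is its number of rows. Let $\beta$ be the determinant of that bundle, and let $m$ be the parity or $|\deg N|$ from Proposition \ref{prop:flags}. These are the data of Definition \ref{def:decorated}.

Negating the isometry $\det A_1\cong\beta$ fixes each component of $\cF_\beta$, except that it negates $\deg N$. For $\Sp_n$ we divide by all these negations, so each decorated type gives one component. For $\SO_n$ the product of the $\beta$'s must be trivial. There is an additional sign, coming from $\det F_0\cong\cO$, which each negation reverses. This leaves two components exactly when the type is doubled. Proposition \ref{prop:BD} completes the proof.
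\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to prove part (2). Fix a component $Z$ and a very general point $(E,\phi)$ of the corresponding component of $\cN_\bO$.

\subsection{Setup}

Call a partition $\nu$ \emph{regular} if $\la-\nu$ is also a partition. In that case
$$V(\nu)=\sum_i\ker\phi^{\nu_i}\cap\im\phi^{\la_i-\nu_i}\subset E_K$$
is spanned by the last $\nu_i$ vectors of the $i$th string, for all $i$, in any Jordan basis. Let $W_k$ now denote the orthogonal complement of $F_{k+1}$ in $F_{k-1}$ over $K$. It is a non-degenerate space of dimension $r_k$. Powers of $\phi$ identify $\gr E_K$ with the sum of the spaces $W_k\otimes\theta^{-j}$, placed in weights $j=1-k,3-k,\ldots,k-1$.

Let $\mu$ be admissible, write $\ep_i$ for the $i$th unit vector, and put
$$\nu=\mu-\sum_{i\in S}\ep_i,\qquad \la'=\la-2\mu+\sum_{i\in S}(\ep_i-\ep_{i+1}).$$
By \eqref{eq:admissible}, $\la'$ is a partition with $\la'_i=\la'_{i+1}$ for $i\in S$. Moreover $\nu$ and the $\nu^i=\nu+\ep_i+\ep_{i+1}$, for $i\in S$, are regular.

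For $i\in S$, the segments in $\{i,i+1\}$ give an orthogonal bundle $B_i=N_i\oplus N_i^{-1}$ with generic fibre $W_{\la_i}+W_{\la_{i+1}}$ and with $\deg N_i=\pm m_i$. The quotient $V(\nu^i)/V(\nu)$ is the copy of this plane in weight $\la'_i$.

\begin{definition}
Choose one isotropic summand $N_i$ for each $i\in S$. The \emph{test subspace} $U\supset V(\nu)$ is given by $U/V(\nu)=\bigoplus_{i\in S}N_{i,K}$. We also write $U$ for the corresponding subbundle of $E$.
\end{definition}

Over $\overline K$, decompose $E$ into self-dual strings and dual pairs of strings. In a row outside the pairs $\{i,i+1\}$, $i\in S$, the space $U$ is a tail of positive weights. In such a pair it consists of everything of weight greater than $\la'_i$, together with an isotropic line of weight $\la'_i\geq0$. It follows that $U$ is isotropic and $\phi$-stable, and that $\phi$ has type $\mu$ on $U$ and type $\la'$ on $U^\perp/U$.

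\begin{lemma}\label{lem:inducing}
Every non-zero isotropic subspace of $E_K$ whose stabiliser is inducing for $\phi$ is a test subspace.
\end{lemma}

\begin{proof}
The numerical part of the argument is the known rule for induction in classical types \cite{Kn}. Let $U$ be the subspace, and let $\phi$ have type $\mu$ on $U$ and type $\la'$ on $U^\perp/U$. Group the non-orthogonal parts of $\la'$, including the zeros for $\SO_n$, into consecutive equal pairs $(i,i+1)$. Let $S$ be the set of first indices $i$ of those pairs with $\mu_i>\mu_{i+1}$, and put
$$\tilde\la=\la'+2\mu-\sum_{i\in S}(\ep_i-\ep_{i+1}).$$
This is a Jordan type, and $(\tilde\la,\mu,S)$ satisfies \eqref{eq:admissible}. Over $\overline K$, the construction above gives a nilpotent $\tilde e$ of type $\tilde\la$ and an isotropic subspace $\tilde U$ with the same types $\mu$ and $\la'$.

The centraliser of a nilpotent of type $\kappa$ has dimension
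$$\tfrac12\sum(2i-1)\kappa_i\pm\tfrac12\#\{i\mid\kappa_i\text{ odd}\},$$
with the plus sign for $\Sp$. In a general linear group it has dimension $\sum(2i-1)\kappa_i$; see \cite[\S6.1]{CM}. In passing from $\la'+2\mu$ to $\tilde\la$, each element of $S$ raises the first term by one and lowers the second by one. So the stabiliser of $\tilde U$ is inducing for $\tilde e$. By Witt's theorem and Theorem \ref{thm:LS}, the pairs $(\tilde e,\tilde U)$ and $(\phi,U)$ are conjugate under an isometry.

Thus $\tilde\la=\la$, and $U$ is obtained from $V(\nu)$ by adding an isotropic line in each $V(\nu^i)/V(\nu)$. Since $U$ is defined over $K$, so are these lines. Hence the plane $W_{\la_i}+W_{\la_{i+1}}$ has square discriminant.

This plane is the generic fibre of $A_b\cap A_{b'}^\perp$ for two terms of the symmetric flag, where $A_{b'}$ may be zero. Their discriminant divisors are reduced and disjoint, so both must be empty. Therefore $\{i,i+1\}$ is a union of finite segments, and the determinant of the plane bundle is trivial. This says that $i$ is hyperbolic.
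\end{proof}

\subsection{Local structure}

Let $\delta_j(x)$ be the order of vanishing of $\det q_j$ at $x\in X$, so that $\sum_x\delta_j(x)=2d_j$. Call $x$ a \emph{defect} if some $\delta_j(x)$ is positive. We trivialise $\theta$ near $x$ and write $v=\phi(x)$.

\begin{lemma}\label{lem:defect}
For each defect $x$ there is a row $c$, with $k'=\la_c>k=\la_{c+1}$, such that:
\begin{enumerate}
\item $\delta_j(x)=0$ unless $k<j<k'$;
\item if $k'$ is orthogonal, then $q_{k'-1}$ has corank at most one at $x$;
\item $\rk v^\ell=\rk\phi^\ell$ for $\ell\leq k$, and if $k>0$ is orthogonal, then $\rk v^{k+1}\geq\rk\phi^{k+1}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are open conditions on $v\in\fg_{\geq2}$, stable under $Q$ and under scaling. At a defect, $v$ lies on $D+\fg_{>2}$ for a component $D$ of the divisor $\prod\det q_j=0$ in $\fg_2$. If $j$ is a part, then $d_j=0$, so $\det q_j$ does not vanish identically on $D$. By Lemma \ref{lem:general}, it suffices to find one point satisfying (1)--(3) on each such $D+\fg_{>2}$. A non-square map $F_{j+2}\to F_j$ is injective outside codimension two, so there are two cases.

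\emph{Case 1: all maps are injective at a general point $v$ of $D$.} The $F_j$ then form two flags. Since the principal minors, or Pfaffians, are distinct irreducible polynomials, the form degenerates on just one term. If the form is symmetric, it has corank one there. So the degenerate forms are $q_{k+1},q_{k+3},\ldots,q_{k'-1}$ for a single block. None of these indices is a part, so $k'$ and $k$ are consecutive values of $\la$. This gives (1) and (2).

On each weight space, $v^\ell$ is an inclusion, the dual of an inclusion, or the pairing of $F_j$ with $F_{j'}$ where $j+j'=2\ell$. Such a pairing has maximal rank if $q_j$ or $q_{j'}$ is non-degenerate. For $\ell\leq k+1$ the only exception is $j=j'=k+1$. This gives (3).

\emph{Case 2: $D$ is the locus where a square map $F_{j+2}\to F_j$ is singular.} Let $F_{k'-1}$ be the last term of its block. The forms $q_{j+2},\ldots,q_{k'-1}$ degenerate on $D$, so the next value $k$ of $\la$ below $k'$ satisfies $k\leq j$.

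Write $e$ as a sum of self-dual strings and dual pairs of strings. In one string of length $k'$, delete the arrow from weight $j$ to weight $j+2$, together with its adjoint. This gives a point of $D$ satisfying (1) and (2). If $k=0$ we are done. Otherwise, add an arrow from the last vector of a string of length $k$ to the detached vector of weight $j+2$, together with its adjoint. These arrows have degree $j+3-k>2$, so the result $v$ lies in $D+\fg_{>2}$.

The element $v$ is again a sum of strings, as many as before, and every altered string has length at least $k$. If $k$ is orthogonal, only one string of length $k$ has been altered. This gives (3).
\end{proof}

Let $R$ be the completed local ring at $x$, and put $\Lambda=E\otimes R$. Suppose that $y_1,\ldots,y_r\in\ker\phi^\ell$ and that the matrix $(\langle y_a,\phi^{\ell-1}y_b\rangle)$ is invertible over $R$. The vectors $\phi^py_a$ with $p<\ell$ have a block anti-triangular Gram matrix, which is invertible. They are therefore a basis of a $\phi$-stable orthogonal summand of $\Lambda$. Call an orthogonal sum of such summands \emph{constant}.

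\begin{lemma}\label{lem:split}
If $x$ is not a defect, then $\Lambda$ is constant. At a defect, $\Lambda=\Lambda'\perp\Lambda''$ with $\Lambda''$ constant and with the following properties. The generic Jordan blocks of $\Lambda'$ have sizes $k'$ and $k$. Each of these sizes that is positive and orthogonal occurs once. Finally, $\phi^\ell\Lambda'$ is saturated for $\ell\leq k$.
\end{lemma}

\begin{proof}
If $\ell$ is the largest remaining size and $q_{\ell-1}$ is non-degenerate at $x$, then lifting a basis of $F_{\ell-1}$ splits off all blocks of size $\ell$. This proves the first statement. At a defect it removes all sizes above $k'$. If $k'$ is orthogonal, Lemma \ref{lem:defect}(2) lets us remove all but one block of that size.

For $\ell\leq k$, Lemma \ref{lem:defect}(3) shows that $\phi^\ell$ has saturated image and that $\ker\phi^\ell$ surjects onto $\ker v^\ell$. The rank of the form $\langle\cdot,v^{\ell-1}\cdot\rangle$ on $\ker v^\ell$ is the number of blocks of $v$ of size $\ell$, namely $\rk v^{\ell-1}-2\rk v^\ell+\rk v^{\ell+1}$. This is $r_\ell$ for $\ell<k$, and at least $r_k-1$ when $\ell=k$ is orthogonal. So the required blocks split off too. The rank conditions persist after each constant summand is removed.
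\end{proof}

\subsection{Degrees of test subbundles}

\begin{proposition}\label{prop:degree}
The test subbundle attached to $\mu$ and $(N_i)_{i\in S}$ has degree
$$\sum_i\sum_{p=1}^{u_i}a^{(i)}_p-(g-1)\sum_i\mu_i(\la_i-\mu_i)+\sum_{i\in S}(\deg N_i-m_i).$$
\end{proposition}

\begin{proof}
Passing to the associated graded writes $\det U_K$ as a tensor product of powers of the lines $\det W_\ell$, of the $N_{i,K}$, and of $\theta^{-\sum\mu_i(\la_i-\mu_i)}$. At each $x$ we give it a \emph{reference valuation}. On $\det W_\ell$ this is half the order of the Gram determinant, and on $N_i$ and $\theta$ it is the order of vanishing. For a non-zero $\sigma\in\det U_K$, let $\ind_x(U)$ be the order of $\sigma$ as a section of $\bigwedge E$ minus its reference valuation. A Gram determinant is a rational function, so
\begin{equation}\label{eq:index}
\deg U=\sum_x\ind_x(U)+\sum_{i\in S}\deg N_i-(g-1)\sum_i\mu_i(\la_i-\mu_i).
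\end{equation}

The index is defined in the same way for the other subspaces below, and inside each summand of Lemma \ref{lem:split}. It vanishes in a constant summand, so only defects contribute. Since the form is unimodular, a whole summand has index zero, and $V(\nu)$ has the same index as $V(\nu)^\perp=V(\la-\nu)$.

Fix a defect with row $c$. For $0\leq2u\leq k'-k$ put
$$f(u)=\tfrac12\sum_{p=1}^u\delta_{k'+1-2p}(x).$$
This is non-decreasing in $u$. We claim that
\begin{equation}\label{eq:local}
\ind_x(U)=f(u_c)\ \text{ if }c\notin S,\qquad\ind_x(U)=f(u_c-1)\ \text{ if }c\in S.
\end{equation}

We first work in $\Lambda'$. For $w\leq k$, the map $\phi^w$ has saturated image and preserves reference valuations. So for $V_0\subset\im\phi^w$,
$$\ind_x(\phi^{-w}V_0)=\ind_x(V_0)+\ind_x(\ker\phi^w).$$
Taking $V_0=\im\phi^w=(\ker\phi^w)^\perp$ shows that the last term is zero.

For $0\leq w\leq k$ and $0\leq u\leq k'-k$, let $V_{u,w}$ be spanned by the last $u+w$ vectors of the long strings and the last $w$ vectors of the short ones. If $2u\leq k'-k$, then $V_{u,0}$ is the step of weight $k'+1-2u$ in the Jacobson--Morozov filtration. Its piece of weight $j$ is dual to $F_j$ and contributes $\delta_j(x)/2$, so its index is $f(u)$. Since $V_{u,w}=\phi^{-w}V_{u,0}$ and $V_{u,w}^\perp=V_{k'-k-u,\,k-w}$, we obtain in all cases
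\begin{equation}\label{eq:core}
\ind_x(V_{u,w})=f(\min(u,k'-k-u)).
\end{equation}

\emph{Suppose that $c\in S$.} Then $\Lambda'$ consists of the rows $c$ and $c+1$, and $U$ is the sum of its parts in $\Lambda'$ and $\Lambda''$. The first part is $\phi^{-w}V_0$, where $w=\mu_{c+1}<k$ and $V_0$ consists of the weights at least $k+1$ together with $N_c$ in weight $k-1$. As $\delta_{k-1}(x)=0$, the graded lattice of $\Lambda'$ in that weight is unimodular and equals $B_c\otimes R$. So $\ind_x(V_0)=f((k'-k)/2)=f(u_c-1)$.

\emph{Suppose that $c\notin S$.} For $i\in S\setminus\{c-1,c+1\}$, the plane $B_i$ lies in the constant part. For each of the other $s_c$ elements of $S$, the unimodular lattice $B_i\otimes R$ is the orthogonal sum of a line from $\Lambda'$ and a line from $\Lambda''$. So $N_i$ is generated by $y'_i+y''_i$, where both summands have unit norm.

Take a generator of $\det U$ of reference valuation zero, and expand it using these sums. We get $2^{s_c}$ terms $\sigma'\otimes\sigma''$. The $\sigma''$ are distinct members of a basis of $\bigwedge\Lambda''$. Each $\sigma'$ has reference valuation zero and spans some $\det V_{u,w}$ with $u_c\leq u\leq u_c+s_c$, and the value $u=u_c$ occurs. Hence $\ind_x(U)$ is the least of the corresponding indices \eqref{eq:core}. By \eqref{eq:admissible}, all these $u$ satisfy $k'-k-u\geq u_c$. The least index is therefore $f(u_c)$.

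This proves \eqref{eq:local}. By Lemma \ref{lem:defect}(1) and \eqref{eq:degrees}, the sum of $f(u)$ over the defects with row $c$ is $a^{(c)}_1+\cdots+a^{(c)}_u$. Substituting in \eqref{eq:index} gives the formula.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that \eqref{eq:main} fails for an admissible $\mu$. Choose each $N_i$ of degree $m_i$. By Proposition \ref{prop:degree}, the test subbundle has positive degree. It is isotropic and $\phi$-stable, so the very general point of $Z$ is unstable. Hence $Z$ is not semistable.

Conversely, suppose that $Z$ is not semistable. By Corollary \ref{cor:test}, some inducing maximal parabolic subgroup has positive degree. It is the stabiliser of an isotropic subspace $U\subset E_K$, and its degree is a positive multiple of $\deg U$. By Lemma \ref{lem:inducing}, $U$ is a test subspace for an admissible $\mu$. Since $\deg N_i\leq m_i$, Proposition \ref{prop:degree} shows that \eqref{eq:main} fails for this $\mu$.
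\end{proof}

\appendix
\section{The components for $\Sp_4$}

Put $\gamma=g-1$. Each choice of data in the second column gives one component, and the last column counts the semistable ones.

\begin{center}
\small
\begin{tabular}{|c|l|l|l|}
\hline
$\la$ & Data & Semistable when & Number\\
\hline
$(1^4)$ & none & always & $1$\\
$(2,1,1)$ & $\beta$ & always & $2^{2g}$\\
$(2,2)$ & $a>0$ & $a\leq2\gamma$ & $2\gamma$\\
$(2,2)$ & $a=0$, $\beta\neq\cO$, $m\in\Z/2$ & always & $2(2^{2g}-1)$\\
$(2,2)$ & $a=0$, $\beta=\cO$, $m\geq0$ & $m\leq\gamma$ & $\gamma+1$\\
$(4)$ & $a_1\geq a_2>0$ & $a_1\leq3\gamma$, $a_1+a_2\leq4\gamma$ & $(7\gamma^2+\gamma)/2$\\
$(4)$ & $a_1\geq a_2=0$, $\beta$ & $a_1\leq3\gamma$ & $2^{2g}(3\gamma+1)$\\
\hline
\end{tabular}
\end{center}

The stack $\Nilp_{\Sp_4}$ thus has $2^{2g}(3g+1)+7\binom g2$ semistable components. In the fifth line the destabilising subbundle is a line inside $\ker\phi$, and it cannot be obtained from kernels and images of powers of $\phi$.

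\end{document}
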